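# Ladders and d-Complete Posets Account for the Jeu de Taquin Property Far from the Minimal Elements

Claude

*Autonomous unpublished manuscript*

## Abstract

Proctor proved that d-complete posets are simultaneous and therefore have the jeu de taquin property. We extend both conclusions to larger classes and obtain converses. A ladder is a two-rowed Young diagram whose first row has been stretched by an integer factor. We show that the jeu de taquin property persists when the first d-complete axiom is waived inside ladders. Conversely, every jeu de taquin poset without minimal elements is of this kind. So is the part of any finite jeu de taquin poset which lies sufficiently far above its bottom. We also characterize the finite simultaneous posets by a counting condition, with no "non-overlapping" hypothesis.

## 1. Introduction

We begin with a variant of a problem posed by Proctor [Pr2].

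**Bottomless Corporation Problem.** *The positions in a corporation form a poset. Each position has finitely many superiors and at least one subordinate, and superiors are always more senior than their subordinates. A vacancy is filled by its most senior immediate subordinate, whose post is then filled in the same way. Call the chart fair if, whenever a finite upper echelon departs, the outcome does not depend upon the order in which the vacancies are treated. Which charts are fair?*

Fairness is the jeu de taquin (jdt) property. It was established for shapes by Schützenberger and Thomas, and for shifted shapes by Sagan and Worley. Extending a method of Eriksson [Eri], Proctor proved that all d-complete posets have the stronger "simultaneous" property [Pr2, Theorem 5.1]. He asked for other large families of fair charts. He observed that any finite poset becomes jdt when a long enough chain is placed above it, which makes a local characterization of the finite jdt posets unlikely. He also announced, without proof, that non-overlapping simultaneous posets are d-complete.

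Later work has mostly developed the theory within the d-complete class. It includes Littlewood-Richardson rules [T-Y] [C-P], K-theoretic rectification [IPZ], and coswitching [B-G]. Infinite d-complete posets are considered in [P-S], and a colored notion is classified in [Str]. The connected jdt posets with at most nine elements are listed in [G-P]. We know of no earlier converse for the jdt property itself.

Our first result is a new family of fair charts. Take two chains $a_1>a_2>\cdots$ and $b_1>b_2>\cdots$, and let $a_{kj}$ cover $b_j$ for every $j$. Call this poset $L_k$. For $k\ge2$ it is not ranked and contains no diamond. Yet it is jdt, although only $k$ elements lie above its first branching. Such "ladders" can be freely combined with d-complete components.

Our main result is that nothing else occurs: ladders and the d-complete axioms solve the Bottomless Corporation Problem completely. We deduce that all other ways of being jdt are confined to the lower parts of posets. We also determine exactly which finite posets are simultaneous, and this includes a proof of the announced converse.

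We do not classify all finite jdt posets. Proctor's theorem is used here and is not reproved.

Sections 2 and 3 contain the definitions. Section 4 states the results and outlines their proofs. Sections 5 - 10 concern the jdt property, and Section 11 concerns simultaneous posets.

## 2. Definitions of Ladder Complete and Balanced Posets

Posets may be infinite, but *each element has only finitely many elements above it*. Write $x\to y$ if $y$ covers $x$; then $y$ is a *cover of* $x$. Let $\langle X\rangle$ and ${\downarrow}X$ be the filter and the ideal generated by $X$. A *numbering* is an order preserving bijection to a finite chain.

Let $\mu\subseteq\lambda$ be finite filters, and let $\lambda-\mu$ be numbered. A *slide* starts with a vacancy at a minimal element of $\mu$ and repeatedly fills the vacancy with the largest entry that it covers. Sliding until $\mu$ is used up produces a *rectification*. The poset is *jdt* if rectifications never depend upon the choices made. A poset is jdt if and only if all of its finite filters are.

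The poset $\Delta_{b,n}$ consists of two incomparable elements with a *lower chain* of $b$ elements and an *upper chain* of $n$ elements. For $m\ge3$, a *$d_m$-interval* is an interval isomorphic to $\Delta_{m-2,m-2}$. For $m\ge4$, a *$d_m^-$-interval* is an interval isomorphic to $\Delta_{m-2,m-3}$. A *$d_3^-$-interval* is an element together with two of its covers. A poset is *d-complete* if for all $m\ge 3$:

(D1) Every $d_m^-$-interval becomes a $d_m$-interval when a suitable top element is added.

(D2) The top of a $d_m$-interval covers nothing outside the interval.

(D3) No two $d_m^-$-intervals *overlap*, that is, differ only in their bottom elements.

We use the following from [Pr2, Theorem 5.1 and Section 2].

(P1) Finite d-complete posets are simultaneous and jdt.

(P2) A connected jdt poset has a unique maximal element. If $\Delta_{b,n}$ is jdt, then $b\le n$.

**Definition.** A *ladder* in $P$ is a subset $X=\{a_1,a_2,\ldots\}\cup\{b_1,b_2,\ldots\}$ such that $\langle a_1\rangle$ is a chain and, for some $k\ge2$, the edges of $P$ which meet $X$ are
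$$a_{i+1}\to a_i,\qquad b_{j+1}\to b_j,\qquad b_j\to a_{kj}\qquad(i,j\ge1),$$
possibly an edge up from $a_1$, and any number of edges from $b_1$ down to elements outside $X$. Its *rail* is $\{b_2,b_3,\ldots\}$. A poset is *ladder complete* if it satisfies D1 - D3, except that a $d_3^-$-interval whose bottom lies in a rail need not be completed.

In a ladder complete poset, D1 and D2 give the following for every $w$ outside the rails:

$(*)$ If $x$ and $y$ are distinct covers of $w$, then some element covers $x$, $y$, and nothing else.

Let $x$ and $y$ be incomparable. Their *neck* $N(x,y)$ is the largest set $N$ of common upper bounds whose elements cover only elements of $N\cup\{x,y\}$. Their *tail* $T(x,y)$ is the largest set $T$ of common lower bounds whose elements are covered only by elements of $T\cup\{x,y\}$.

**Definition.** A finite poset is *balanced* if no element has more than two covers and $|T(x,y)|\le|N(x,y)|$ for all incomparable $x,y$.

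## 3. States, Openings, Exits, Collisions

A *state* consists of a finite filter $D$ of *opened* elements and a numbering of an ideal of $D$ by *bubbles* $G_1<\cdots<G_g$. Bubbles with smaller subscripts are *earlier*. To *open* a maximal element of $P-D$, put a label on it. Then repeatedly interchange the label with the earliest bubble covering it, until no bubble covers it. The final location of the label is the *exit*. Thus an opening is the inverse of a slide of the bubbles.

The first $i$ bubbles form a state by themselves. Their motion ignores the later bubbles, and the later bubbles respond only to their exits.

Two states with the same opened and occupied elements are *equivalent* if every sequence of openings gives the same exits in both. This is a one-sided form of Haiman's dual equivalence [Hai].

**Lemma 3.1.** *A poset is jdt if and only if any two numberings of the same finite filter are equivalent states.*

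Proof. Record a rectification order by bubbles on $\mu$, and regard the entries of $\lambda-\mu$ as labels. Rectification examines each bubble-label pair once, and interchanges the two if the bubble covers the label. Operations on disjoint pairs commute. So we may raise the labels one at a time, largest first. Their final locations are the exits. ▯

This reordering is the familiar one from tableau switching [BSS] [B-G]. Note also that in a jdt poset, openings do not change the rectification of a state.

A *crucial pair* consists of two elements which have the same covers and a common lower bound. Number the filter they generate with $G_1,G_2$ on the pair, and form a second state by interchanging $G_1$ and $G_2$. Theorem 6.5 of [Pr2] gives:

(P3) If for every crucial pair the numbering can be chosen so that these two states are equivalent, then the poset is jdt.

Suppose two states differ only by interchanging $G_i$ and $G_{i+1}$, the *testers*. A *collision* occurs when a rising label is covered by both testers and by no earlier bubble. It is *repaired* if $G_{i+2}$ covers both testers. The new states then differ only by interchanging $G_{i+1}$ and $G_{i+2}$, which occupy the places of the old testers.

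A finite poset is *simultaneous* if for every crucial pair, and every order of opening the remaining elements, the initial numbering can be chosen so that all collisions are repaired. This is the definition in [Pr2, Section 7], read one label at a time. Conditions (i) - (iv) there say that the next bubble covers both testers when the label at the collision site takes its turn.

## 4. Main Results and Overview of Proof

A calculation with words shows that $L_k$ is jdt. Combining it with (P1) and (P3) gives

**Theorem 4.1.** *Every ladder complete poset is jdt, and hence so is every filter of one.*

For the converse, Section 6 shows that infinite chains can be peeled from the top of a jdt poset without minimal elements, and that what remains is jdt. So every element lies in a "stack" of finitely many infinite rows. Stacks are classified in Theorem 8.1. Words determine their structure far from the top, and a generating function identity determines the rest. Section 9 fits the stacks together to prove our main result.

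**Theorem 4.2.** *A poset without minimal elements is jdt if and only if it is ladder complete.*

A growth estimate then permits a compactness argument.

**Theorem 4.3.** *For every $p$ there is a $K$ with the following property. Let $Q$ be a filter of a finite jdt poset, with $|Q|\le p$. If each element of $Q$ has a chain of $K$ elements below it, then $Q$ is isomorphic to a filter of a ladder complete poset without minimal elements.*

By Theorem 4.1, every finite filter of such a poset does arise in this way, for every $K$. Finally, we find the exact hypothesis for the stronger conclusion of Proctor's theorem.

**Theorem 4.4.** *A finite poset is simultaneous if and only if it is balanced. A balanced poset which satisfies D3 is d-complete.*

## 5. Ladder Complete Posets are Jeu de Taquin

The *word* of a state in $L_k$ lists the rows, $a$ or $b$, of $G_1,G_2,\ldots$. Give $a$ weight $-1$ and $b$ weight $k$. Let $-\varphi(W)$ be the least weight of a prefix of $W$, including the empty prefix. For $1\le i\le\varphi(W)$, let $u_i$ be the position at which the weight first reaches $-i$. A filter with row lengths $m$ and $j$ has *gap* $m-kj$. For $k=1$ the next lemma is the classical bracketing rule.

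**Lemma 5.1.** *An opening in row $a$ does not change the word $W$. Suppose an opening in row $b$ produces gap $h$. If $\varphi(W)\le h$, then $W$ does not change. Otherwise $\varphi(W)\le h+k$, and the $a$ in position $u_{h+1}$ becomes $b$.*

Proof. The first statement is clear. After passing $q$ bubbles in row $b$, the label is covered by the $(h+kq+1)$th opened element of row $a$, counting from the bottom. It turns into row $a$ exactly when $W$ has an $(h+kq+1)$th letter $a$ preceded by at most $q$ letters $b$. The least such $q$ gives position $u_{h+1}$. Since the bubbles preserve order, the $p$th letter $a$ is preceded by at least $(p-h-k)/k$ letters $b$. Hence $\varphi(W)\le h+k$. ▯

Say that ${\downarrow}u$ *hangs* if it is joined to the rest of the poset by at most one edge, and that edge goes up from $u$.

**Lemma 5.2.** *Distinct ladders are disjoint. Let $X$ be a ladder in a ladder complete poset. Then ${\downarrow}u$ hangs for each $u\notin X$ covered by $b_1$, and hence ${\downarrow}a_1$ hangs.*

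Proof. Suppose ladders $X$ and $X'$ share an element $q$. If $q=b_1=b_1'$, replace $q$ by its cover. By symmetry we may then assume $q\ne b_1$. Descend in $X'$ from $q$ into the rail of $X'$, avoiding $b_1'$ after the start. This path stays in $X$ unless it reaches $b_1$, in which case $b_2\in X'$. Either way the ladders share an element with two covers. This element lies in both rails, and a rail element determines its ladder.

In particular $u$ is not in a rail. By $(*)$, a second cover of $u$ would have to be $a_{k+1}$, which is impossible. We show by downward induction that all covers of any $v<u$ lie in ${\downarrow}u$. Note that $v\notin X$. Let $v'\le u$ and $v''$ be distinct covers of $v$. If $v$ is in the rail of $X'$, then ascending in $X'$ from $v'$ shows that $a_1'\le u$, and so $v''\le u$. Otherwise some $z$ covers exactly $v'$ and $v''$. By induction $z\le u$ or $z=b_1$. The latter would give $v''=b_2$ and $v\in X$. ▯

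*Proof of Theorem 4.1.* We verify (P3) for a crucial pair $x,y$. Since $x$ and $y$ have a common lower bound, a hanging ideal contains both or neither.

Suppose one of them lies in a ladder $X$. Then both do, and $\{x,y\}=\{a_{k+1},b_1\}$. We may ignore the bubbles above $a_1$. The two words are $aba^k$ and $baa^k$, and both have $\varphi=1$. By Lemma 5.1 they change only at the same opening, becoming $bba^k$ and $ba^kb$. These have $\varphi=0$ and never change. So the exits agree while the bubbles stay in $X$.

A bubble can leave $X$ only from $b_1$. If this happens before the words change, then the testers no longer have a common lower bound and can never collide. If it happens afterwards, then the remaining bubbles have word $ba^k$ in both states and can never meet the departed bubble. So the states are equivalent.

Now suppose $x$ and $y$ lie in no ladder. Let $P'$ be the smallest ideal ${\downarrow}u$ from Lemma 5.2, with $u$ covered by some $b_1$, which contains them. If there is none, let $P'=P$. It suffices to consider the bubbles on $\langle x,y\rangle\cap P'$, which we make the earliest. Delete all rails from $P'$ to obtain $Q$. Then $Q$ is d-complete: the only outside element which could complete an interval is the $b_1$ above $u$, and this is barred by D2. By (P1), the two states are equivalent in $Q$.

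The posets $P'$ and $Q$ differ only within the maximal ideals of the form $I={\downarrow}a_1$. These are initially unopened, and are infinite in both posets. Suppose $I$ hangs from $p$. If $p$ holds a bubble, then any label opened in $I$ rises to $p$, and that bubble becomes the latest bubble in $I$. Otherwise nothing outside $I$ changes. So the motion outside these ideals can be imitated in $Q$. The exits there agree, and bubbles enter each $I$ at the same openings in the two states. Hence the bubbles in $I$ have the same relative order in the two states, and the exits in $I$ agree as well. ▯

## 6. Reduction to Stacks

In this section $P$ is jdt.

**Lemma 6.1.** *Let $X$ be a finite convex subset. Suppose that ${\downarrow}q-{\downarrow}X$ has more than $|\langle X\rangle|$ elements for each $q\in\langle X\rangle-X$. Then $X$ is jdt.*

Proof. Choose a finite filter $E\supseteq\langle X\rangle-X$ which misses ${\downarrow}X$ and contains more than $|\langle X\rangle|$ elements of each such ${\downarrow}q$. Take two numberings of a filter of $X$, and extend both by later bubbles on $\langle X\rangle-X$. Open the rest of $E$. The bubbles in $X$ do not move. The bubbles occupy an ideal of the opened elements, so none remains on $\langle X\rangle-X$. Openings in $X$ now proceed as they would in the poset $X$, and their exits agree. ▯

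**Corollary 6.2.** *If $I$ is a filter of $P$ without minimal elements, then $P-I$ is jdt.*

**Lemma 6.3.** *If $P$ is infinite and each element is above all but finitely many elements, then $P$ is a chain.*

Proof. For a numbering $L$ of a filter, obtain $\partial L$ by deleting the top entry and sliding. Say that $L$ *extends* $S$ if its largest entries form $S$.

Given $S$, choose $z$ strictly below all of its elements. Set $E:=P-{\downarrow}z$, a finite filter. Extend $S$ first to $\langle z\rangle$ and then to a numbering $S^+$ of $E\cup\{z\}$. The vacancy in $S^+$ must slide to $z$, so $M:=\partial S^+$ numbers $E$. Slides are reversible, and $z$ is the only maximal element of $P-E$. Hence if $\partial L$ extends $M$, then $L$ extends $S^+$ and therefore $S$.

Iterate this $m:=|S|$ times. We obtain an $M$ such that $\partial^mL=M$ forces $L$ to extend $S$. Reverse slides produce such an $L$. Within $L$, replace $S$ by any numbering $S'$ of the same filter. This does not change $\partial^mL$, which is the rectification of the other entries. So $S'=S$. Thus each finite filter has only one numbering. ▯

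A *ray* is an infinite filter which is a chain. We call $R_1,\ldots,R_r$ *rows* if each $R_i$ is a ray of $P-(R_1\cup\cdots\cup R_{i-1})$. A poset is *directed* if any two elements have a common lower bound. A *stack* is a directed jdt poset together with a partition into finitely many rows.

**Proposition 6.4.** *If $P$ has no minimal elements, then each element lies in a filter which is a stack.*

Proof. We first find a ray through any maximal element. Let $J$ be the filter generated by an infinite descending chain from that element. It is countable and directed.

Suppose $I_1\supsetneq I_2\supsetneq\cdots$ are filters of $J$, and choose $p_i\in I_i-I_{i+1}$. Pass to a subsequence so that each element of $J$ is above either finitely many or almost all $p_i$. The elements of the second kind form a filter $I$ which contains no $p_i$. By Lemma 6.1, the directed poset $J-I$ is jdt. Its maximum is above every $p_i$ and so lies in $I$, a contradiction.

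Hence $J$ has a minimal infinite filter $A$. For $q\in A$, the filter $A-{\downarrow}q$ is finite. So $A$ is a ray by Lemma 6.3.

Given $w$, repeatedly delete a ray through the maximal remaining element above $w$. Corollary 6.2 permits this. Since $\langle w\rangle$ is finite, $w$ lies in some row $R_r$. The filter $\langle R_r\rangle$ is directed, has no minimal elements, and has width at most $r$. Delete rays from it in the same way. Any $s$ rows contain an antichain of size $s$, so this process ends. ▯

## 7. Words and Their Generating Functions

Let $P$ be a connected jdt poset which is a union of rows $R_1,\ldots,R_r$. The word of a state again lists the rows of its bubbles.

Choose lengths $m_r,\ldots,m_1$ in turn, each sufficiently large compared to those already chosen. Open $R_1$ to length $m_1$, then $R_2$ to length $m_2$, and so on. Each label stays in its own row, so the word does not change. We call this *separating the rows*. Every word occurs for some separated state, and two states with the same word can be carried to a common state. Hence all states with word $W$ have the same rectification $\mathrm{Rect}(W)$.

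Write $W\approx W'$ if these are the words of two equivalent states. Suppose the first two rows are $a$ and $b$, and $b_1\to a_n$. The two numberings of $\langle a_{n+1},b_1\rangle$ give
$$aba^n\approx baa^n.\tag{1}$$

For any consecutive rows $a,b$, let $\alpha_j$ be the number of elements of row $a$ above $b_j$. These rows have *slope* $k\ge1$ if $\alpha_{j+1}-\alpha_j=k$ for all large $j$. Then define $\varphi$ and $u_i$ as before, giving the other letters weight $0$.

**Lemma 7.1.** *(a) Suppose rows $a,b$ have slope $k$ and $W\approx W'$. Then $\varphi(W)=\varphi(W')=:\varphi$. If $\max(0,\varphi-k)<i\le\varphi$, then changing position $u_i$ of each word to $b$ preserves $\approx$.*

*(b) If row $c$ is an ideal and $Wc\approx W'c$, then $W\approx W'$.*

Proof. (a) Separate the rows, with the rows before $a$ so far ahead that they play no part. The gap between rows $a$ and $b$ can be given any residue modulo $k$. Now open row $b$ repeatedly and apply Lemma 5.1. The two words must change at the same opening. (b) The last bubble affects no other bubble and never leaves row $c$. ▯

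By repeating (a), we may change the positions $u_\varphi,u_{\varphi-1},\ldots,u_i$ for any $i\ge1$.

Let $x^W$ be the product of the variables $x_i$ over the letters of $W$. For a numbering $S$ of a finite filter $\lambda$, set $F_S:=\sum_{\mathrm{Rect}(W)=S}x^W$. Part (a) below adapts the jdt proof of the Littlewood-Richardson rule [Sta] [T-Y]. The use of random words in (b) follows [K-V].

**Lemma 7.2.** *(a) The polynomial $F_S=:F_\lambda$ depends only upon $\lambda$.*

*(b) Let the $x_i$ be positive with sum $1$. Then $F_\lambda=\sum_uF_{\lambda\cup\{u\}}$, summed over the maximal elements $u$ of $P-\lambda$. If $v\in R_r-\lambda$, then $F_S=\sum F_{S'}$, summed over the extensions $S'$ of $S$ whose smallest entry is at $v$.*

Proof. (a) Choose a filter $\mu$ with well separated row lengths. Each word of length $|\lambda|$ then belongs to exactly one state whose opened but unoccupied part is $\mu$. Fix a rectification order on $\mu$. Reversing the slides identifies the words which rectify to $S$ with the sequences of openings from $S$ which have a prescribed sequence of exits. The openings determine $x^W$. By Lemma 3.1, this set of sequences depends only upon $\lambda$.

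(b) The numbering $\mathrm{Rect}(iW)$ extends $\mathrm{Rect}(W)$ by one entry, which gives the first identity. Now keep prepending independent random letters with probabilities $x_i$. The growing rectification passes through $S$ with probability $F_S$. We must show that it almost surely reaches $v$.

Let $V$ be the word of a numbering of some filter which meets $R_r$. The first $|V|$ bubbles of $\mathrm{Rect}(VW)$ form a state which rectifies to $\mathrm{Rect}(V)$. Slides cannot move an entry into $R_r$, so one of these bubbles lies in $R_r$. Almost surely $V$ has infinitely many disjoint occurrences. ▯

## 8. Classification of Stacks

**Theorem 8.1.** *Let $P$ be a stack with $r\ge2$ rows. There are positive integers $k,\beta_1,\ldots,\beta_{r-1}$ such that the $j$th element of $R_{i+1}$ is covered by the $(\beta_i+k(j-1))$th element of $R_i$, and there are no other edges between rows. Set $n:=\beta_1$. Either $r=2$ and $n\ge k\ge2$, or $k=1$ and $(\beta_i)$ is one of*
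$$(n,1,\ldots,1);\qquad(n,2,\ldots,2),\ n\ge2;\qquad(n,2,1,\ldots,1),\ n\ge r-1.$$

The posets with $k=1$ are the infinite shapes, shifted shapes, and insets [Pr1], with chains on top. They are d-complete.

*Proof for $r=2$.* Since $P$ is directed, the $\alpha_j$ are unbounded. Call $j$ a *rung* if $\alpha_j>\alpha_{j-1}$; then $b_j\to a_{\alpha_j}$. By (1) there is a least $k\le n$ with $aba^k\approx baa^k$. A collision at a large rung shows that $ab\not\approx ba$, so $k\ge1$.

Let $i$ be a large rung and let $m\ge\alpha_i+k$. Starting from equivalent states with these words, open row $a$ to $a_m$ and then row $b$ to $b_i$. The words do not change. The testers are at $a_m$ and $b_i$, and the other bubbles are at $a_{m-1},\ldots,a_{m-k}$.

First take $m=\alpha_i+k$. If $\alpha_{i+1}<m$, then opening $b_{i+1}$ moves the last bubble to row $b$ in both states. By Lemma 7.1(b), this contradicts the choice of $k$. So $\alpha_{i+1}\ge\alpha_i+k$.

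Next take $m=\alpha_{i+1}$ and open $b_{i+1}$. In one state the exit is in row $a$. In the other the label goes to $b_i$, and it reaches row $a$ only if $a_{\alpha_i}$ holds a bubble. So $\alpha_{i+1}=\alpha_i+k$. Thus the rows have slope $k$, say for $j\ge j_0$.

It remains to treat the small $j$. Let $\lambda$ have row lengths $(m,j)$ with $j\ge j_0$. Then $P-\lambda$ is isomorphic to an ideal of $L_k$. By Lemma 5.1, openings there can neither change the word $ba^k$ nor create it from another word. Suppose $\mathrm{Rect}(W)$ numbers $\lambda$ and $|V|=k+1$. It follows that the first $k+1$ bubbles of $\mathrm{Rect}(VW)$ have word $ba^k$ if and only if $V=ba^k$. Hence
$$F_{(m+k,j+1)}=\varepsilon F_{(m,j)},\qquad\varepsilon:=x_1^kx_2.$$
So $F_{(\alpha_j+h,j)}=\varepsilon^jH_h$ for Laurent polynomials $H_h$ which do not depend upon $j\ge j_0$.

Put $x_1+x_2=1$. Lemma 7.2(b) gives $H_h=H_{h+1}+\varepsilon H_{h-k}$, where terms with negative subscripts vanish. Therefore
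$$\sum_hH_ht^h=\frac{H_0}{1-t+\varepsilon t^{k+1}}.$$
Set $\theta:=t\,d/dt$. For a polynomial $q$, let $\Lambda(q)$ be the value of $q(\theta)(1-t+\varepsilon t^{k+1})^{-1}$ at $t=1$. If $q$ has degree $d$ and leading coefficient $c$, then $\Lambda(q)$ is a polynomial in $1/\varepsilon$ with leading term $c\,d!/\varepsilon^{d+1}$. In particular $\Lambda$ is injective.

Let $p_i(m)$ count the numberings of the filter with row lengths $(m,i)$. Then $p_0=1$ and $p_i(m)=\sum_{l=\alpha_i}^mp_{i-1}(l)$. So $p_i$ is a polynomial with leading term $m^i/i!$, and for $i\ge1$ its largest integer root is $\alpha_i-1$.

Fix $j>j_0$ and set $q(h):=p_{j-1}(\alpha_j+h)$. Lemma 7.2(b) with $S$ empty and $v=b_j$, together with Abel's theorem, gives
$$1=\varepsilon^j\sum_hq(h)H_h=H_0\,\varepsilon^j\Lambda(q).$$
This is an identity of rational functions of $x_2$, and $H_0$ is finite whenever $\varepsilon\ne0$. So the polynomial $\varepsilon^j\Lambda(q)$ in $\varepsilon$ has no nonzero root. Its constant term is $1$, and hence $\Lambda(q)=\varepsilon^{-j}$.

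The same reasoning applies to the jdt poset $L_k$. So $P$ and $L_k$ have the same polynomial $q$. Taking differences and largest integer roots, we find that they have the same numbers $\alpha_j-\alpha_i$ for $i<j$. Thus $\alpha_i=n+k(i-1)$ for all $i$.

*Proof for $r\ge3$.* We use induction on $r$. Call the first three rows $a,b,c$. Note that $P-R_1$ is a stack.

*Step 1: $R_1\cup R_2$ is directed.* Otherwise the $\alpha_j$ are bounded, and $\langle R_2\rangle$ is a ray by Lemma 6.3. Apply induction to both $P-R_1$ and $P-\langle R_2\rangle$. Each $c_j$ then has a cover in $R_1$ and a cover in $R_2$, and these recede as $j$ grows.

Start from the states in (1). For a large $j$, open rows $a$ and $b$ down to these covers, and then open row $c$ down to $c_j$. The last label enters $R_1$ in one state and $R_2$ in the other. It can leave $R_2$ only through $b_1$, which holds no bubble. So the exits differ, a contradiction.

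Hence $P-R_r$ is a stack too. Consecutive rows are therefore joined as stated, each pair with some slope. Any other edge joins $R_r$ to $R_1$; call such an edge *extra*.

*Step 2: All slopes are $1$.* For $r\ge4$ this holds by induction. Let $r=3$, with slopes $k$ and $l$. We use Lemma 7.1 repeatedly. In (1), change the last $n-k$ letters to $b$, then to $c$, and delete them. This gives $aba^k\approx baa^k$, and hence
$$bba^k\approx ba^kb.$$
If $l\ge2$, we may change only the first $b$, obtaining $cba^k\approx ca^kb$. For rows $a,b$ these words have $\varphi=0$ and $\varphi=k$. So $l=1$.

Now change both letters $b$, and then all letters $a$, to obtain $ccb^k\approx cb^kc$. For rows $b,c$ this gives $\max(0,k-2)=k-1$. So $k=1$.

Give the elements matrix coordinates so that $(i+1,j)\to(i,j)$ and $R_r$ starts in column $1$.

*Step 3: There are finitely many extra edges.* Set $y:=r-1$. In (1), raise the last $n-1$ letters to $r$ and delete them. Then raise the letter $2$ to $y$. This gives $1y1\approx y11$.

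Suppose $(r,j)\to(1,m)$ is an extra edge with $j$ large. Then $m>j$. Open row $1$ to column $m$, rows $2,\ldots,r-1$ to column $j$, and row $r$ to column $j-1$. The testers are now at $(1,m)$ and $(r-1,j)$. Open $(r,j)$. The exits agree only if $G_3$ covers both testers, which forces $r=3$. The words then become $321$ and $312$. These have different values of $\varphi$ for rows $1,2$, a contradiction.

*Step 4: An identity.* Choose $j_0\ge0$ so that all extra edges lie in columns $\le j_0$. The finite filters containing these columns correspond to the partitions $\lambda$ with at most $r$ parts and $\lambda_r\ge j_0$. Within $P-\lambda$, slides are the classical ones. These preserve whether $G_i$ lies in a later row than $G_{i+1}$.

Prepend the strictly decreasing words of length $p$ and argue as we did for $ba^k$. This gives $e_pF_\lambda=\sum F_\nu$, summed over the vertical strips $\nu/\lambda$ of size $p$. Compare with Pieri's rule for Schur polynomials. The linear map $s_\lambda\mapsto F_\lambda$ commutes with multiplication by each $e_p$ on the ideal generated by $e_r^{j_0}$. Hence $F_\lambda=Cs_\lambda$ for a single Laurent polynomial $C$, which is a polynomial if $j_0=0$.

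Put $\sum x_i=1$ and fix $j>j_0$. Let $Z$ be the sum of $s_\lambda$ over all numberings of filters $\lambda$ whose smallest entry is at $(r,j)$. Lemma 7.2(b) gives $CZ=1$.

Obtain $P^0$ by deleting the extra edges, and define $Z^0$ in the same way. A numbering counted by $Z^0$ but not by $Z$, read from the top, has a first step which violates an extra edge. There are finitely many such initial segments, and their shapes $\mu$ have $\mu_r\ge1$. The continuations of one of them contribute $s_\mu$, by Lemma 7.2(b) for the $r$-rowed shape. Therefore
$$C(Z^0-E)=1,\tag{2}$$
where $E$ is a finite sum of Schur polynomials divisible by $x_1\cdots x_r$. This sum is empty only if there are no extra edges.

We work in the ring obtained from $\mathbb Q[x]/(\sum x_i-1)$ by inverting the $x_i$. It has unique factorization, and its units are the nonzero scalar multiples of monomials.

*Step 5: $\beta_2\le2$.* By induction we may assume $r=3$. Suppose $d:=\beta_2-2\ge1$. Sort the numberings counted by $Z^0$ according to the column $m$ at which row $1$ ends when $(2,0)$ is added. This gives $Z^0=\sum_{m\ge0}q(m)s_{(m)}$ for a polynomial $q$ of degree $d$. So $Z^0$ is the value of $q(\theta)\prod(1-x_it)^{-1}$ at $t=1$.

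Hence $Z^0-E=Y/\prod(1-x_i)^{d+1}$ for a symmetric polynomial $Y$. At $x_1=1$, this $Y$ is a nonzero constant times
$$((1-x_2)(1-x_3))^d=(1-x_2^2)^d.$$
So $Y$ is not a unit, and no $1-x_i$ divides it. But (2) says that $Y$ divides $\prod(1-x_i)^{d+1}$, a contradiction.

*Step 6: Conclusion.* By Step 5 and induction for $P-R_1$, the sequence $(\beta_2,\ldots,\beta_{r-1})$ is $(1,\ldots,1)$, $(2,\ldots,2)$, or $(2,1,\ldots,1)$. Placing a long chain above $P^0$ makes it d-complete and does not change $Z^0$. So (P1) and Step 4 give a polynomial $C^0$ with $C^0Z^0=1$.

By (2) we have $C(1-C^0E)=C^0$, and so $(1-C^0E)(1+CE)=1$. Thus the polynomial $1-C^0E$ is a unit. It equals $1$ on each hyperplane $x_i=0$, so it is $1$. Hence $E=0$ and there are no extra edges.

Finally, if $\beta_2=2$ then the top of $R_3$ generates $\Delta_{2,n}$. In the inset case the top of $R_r$ generates $\Delta_{r-1,n}$. The bounds on $n$ follow from (P2). ▯

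## 9. Reassembly of the Stacks

Let $P$ be jdt without minimal elements. In this section all stacks are filters of $P$. Suppose a stack has first rows $A$ and $B$. Its *fork* $(z;x,y)$ consists of the top $y$ of $B$, the cover $z$ of $y$, and the element $x\in A$ covered by $z$.

**Lemma 9.1.** *Let $J$ be such a stack. Let $J'$ be a stack whose first row $A'$ contains $z$.*

*(a) If $A'=A$, then $J'=A$ or the second row of $J'$ is $B$.*

*(b) If $A'\ne A$, then $y\in A'$. If also $u\in J'-A'$ is covered by some $q\ge z$, then $u=x$, and this is the top of the second row of $J'$.*

*(c) No element of $A\cap A'$ covers an element of $J'-J$.*

Proof. (a) Suppose $J'$ has second row $B'\ne B$. The filter $A\cup B\cup B'$ has rows $a,b,c$. The last two may be listed in either order after reassigning the finite set $B\cap B'$, and this does not affect $\approx$. In (1), change the last $n$ letters to $c$ and delete them. We obtain $ab\approx ba$, contrary to Lemma 7.1(a).

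(b) Suppose $y\notin A'$. Let $j\ge2$ be least with $a_{\alpha_j}\notin A'$. Then $a_{\alpha_j}$ and $b_{j-1}$ lie in the same component of $P-A'$, but all of their common upper bounds lie in $A'$. This contradicts Corollary 6.2 and (P2).

An element $u$ as described lies in the second row of $J'$. So the fork $(z';x',y')$ of $J'$ has $z'\ge q\ge z$. Interchanging the two stacks in the preceding paragraph gives $y'\in A$. Hence $z'$ is the last common element of $A$ and $A'$, which is $z$. Thus $q=z'$ and $u=y'=x$.

Part (c) follows from (a) and (b). ▯

**Lemma 9.2.** *Let $J$ be a two-rowed stack of slope $k\ge2$. Deleting its top $n-k$ elements leaves a ladder $X$ of $P$.*

Proof. Suppose $u\notin J$ is covered by some $q\in X-\{b_1\}$. Among all counterexamples, in all $P$, choose one with $n$ least. Let $J'$ be a stack containing $u$, with first row $A'$. Then $A'$ meets $X$, since otherwise $P-A'$ would be a smaller counterexample. It contains $z$, since otherwise $J-A'$ would be a stack of slope $k$ with $\beta_1<k$.

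If $A'=A$, then Lemma 9.1(a) and Theorem 8.1 give $J'\subseteq J$, which is false. So $b_1\in A'$. By Lemma 9.1(c) we have $q\not\ge z$. Hence $q\le x$, and $x$ is the top of the second row $B'$ of $J'$.

Now $J-A'$ is a stack in $P-A'$ with slope $k$, with $\beta_1=k$, and with top $x$. As before, the ray $B'$ must contain its first $k\ge2$ elements. The second of these is covered only by $x$. But every element of $B'$ has a cover in $A'$, a contradiction. ▯

*Proof of Theorem 4.2.* By Theorem 4.1, it remains to check the axioms for $P$.

*D1.* The bottom of a $d_m^-$-interval lies in a stack. If that stack is d-complete, then the interval is completed there. Otherwise $m=3$ and the bottom lies in a rail, by Lemma 9.2.

*D2.* Suppose $[w,t]$ is a $d_m$-interval and $t$ covers some $u\notin[w,t]$. Among all counterexamples, in all $P$, choose one with $|\langle t\rangle|$ least. Take stacks $J\ni w$ and $J'\ni u$ with first rows $A$ and $A'$. Since $J$ contains a diamond, it is d-complete. So $u\notin J$. Both $A$ and $A'$ contain $t$, since otherwise deleting one of them would give a smaller counterexample.

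By D2 in $J$, the ray $A$ runs down the whole upper chain of $[w,t]$. So the fork element $z$ of $J$ is weakly above the bottom of that chain. By Lemma 9.1(c) we have $z\notin A'$. But then $[w,t]-A'$ is a filter of $P-A'$ isomorphic to $\Delta_{m-2,n'}$ with $n'<m-2$. This contradicts Corollary 6.2 and (P2).

*D3.* Let $w,w'$ be the bottoms of overlapping intervals. By Theorem 8.1, an element has at most two covers, and the bottom of a $d_m^-$-interval with $m\ge4$ has only one. So $w$ and $w'$ have the same set $U$ of covers. Let $M$ be the ideal generated by all elements whose set of covers is $U$. None of these generators is in a rail, since a rail element shares its set of covers with no other element. Hence $\langle v\rangle$ contains a diamond for each $v\in M$, and so $M$ meets no rail.

We claim that all covers of any $v\in M$ lie in $M\cup U$. Use downward induction. If $v$ is not a generator, it has a cover $v'\in M$. If $v''$ is another cover, then by $(*)$ some element covers exactly $v'$ and $v''$. That element lies in $M\cup U$. If it lies in $M$, then $v''\in M$. If it lies in $U$, then $\{v',v''\}=\{w,w'\}$. This proves the claim.

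A stack containing $w$ is directed, so it lies in $M\cup\langle U\rangle$. Its first row is infinite and must meet $M$. But $\langle v\rangle$ is not a chain for any $v\in M$, a contradiction. ▯

## 10. Finite Jeu de Taquin Posets

**Lemma 10.1.** *There is a function $f$ with the following property. In any jdt poset, if $v\le w$, $|\langle w\rangle|\le p$, and $|[v,w]|\le s$, then $|\langle v\rangle|\le f(p,s)$.*

Proof. Work in $P=\langle v\rangle$. Use induction on $p$, and for fixed $p$ on $s$. If $p=1$, then $P=[v,w]$. The case $v=w$ is trivial. Otherwise let $Y$ be the filter generated by $[v,w]-\{v\}$. Then $|Y|\le\kappa:=s\,f(p,s-1)$. We may assume $P\ne Y\cup\{v\}$. So $v$ has covers $x\le w$ and $y\notin Y$.

Let $u$ be maximal in $\langle y\rangle-Y$. Number $Y\cup\{u\}$ with the testers at $x$ and $u$. Open the rest of $\langle y\rangle$, which moves one tester to $y$. Then open the rest of $P$, ending with $v$. The common last exit $z$ lies above both $x$ and $y$, so $z\not\le w$. It held one of at most $\kappa+1$ bubbles, so $|[v,z]|\le\kappa+2$.

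There are at most $\kappa$ numbers $|[v,q]|$ with $q\ge x$. So we can choose $\tau\ge\max(s,\kappa+2)$, bounded in terms of $s$ and $\kappa$, such that none of them lies in $(\tau,\kappa\tau+\kappa]$. Set $X:=\{q\ge x:|[v,q]|\le\tau\}$. Since $|{\downarrow}X|\le\kappa\tau$, Lemma 6.1 shows that $X$ is jdt. It is connected and contains $w$ and $z$. So its maximum $w'$ satisfies $w'>w$ and $|[v,w']|\le\tau$. Apply induction on $p$. ▯

*Proof of Theorem 4.3.* Suppose that for some $p$ there are counterexamples $Q\subseteq P_K$ for arbitrarily large $K$. We may assume that they all have the same $Q$. Within $P_K$, set $Q_0:=Q$. For $i<K$, choose for each element of $Q_i$ an element which it covers and which has a chain of $K-i-1$ elements below it. Let these generate the filter $Q_{i+1}$.

By Lemma 10.1, the size of $Q_i$ is bounded in terms of $p$ and $i$. A diagonal argument produces an infinite sequence $Q=Q_0\subseteq Q_1\subseteq\cdots$ of jdt posets, each a filter of the next, whose union has no minimal elements. The union is ladder complete by Theorem 4.2, a contradiction. ▯

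This proof gives no explicit value of $K$, and it does not describe the lower part of a finite jdt poset. Other phenomena do occur there. For example, Conjecture 5.3 of [Pr2] asserts that a connected jdt poset whose dual is jdt must be minuscule. This fails.

**Proposition 10.2.** *Let $k\ge3$ divide $n\ge1$. Place a $k$-element antichain between two $n$-element chains. This self-dual poset is jdt and is not minuscule.*

Proof. It suffices to rectify numberings of complements of filters. The only nontrivial case is a filter consisting of the top chain and $i$ elements of the antichain, with $0<i<k$. After $i$ slides, the $k$ largest entries fill the antichain, and the largest $k-i$ have not moved. From then on, the $(t+k)$th largest entry replaces the $t$th largest in the antichain. After $n$ more slides, the entries remaining in the antichain occupy the original places of the largest $k-i$, in order. This does not depend upon any choices. No element of a minuscule poset has three covers. ▯

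The smallest of these posets has nine elements, which is within the range of the lists in [G-P].

## 11. Characterization of Simultaneous Posets

All posets in this section are finite. Distinct elements with the same covers are *twins*.

**Proposition 11.1.** *A simultaneous poset is balanced.*

Proof. Let $x$ and $y$ cover an element $w$. If two incomparable elements are not twins, then one has a cover incomparable to the other. So we can move $x$ and $y$ upward, one edge at a time and through incomparable pairs, to a crucial pair. Start the testers there and retrace these steps: to move a tester down to $v$, open the rest of $\langle v\rangle$. Then open every element not below $x$ or $y$. No collision has occurred so far.

Open $w$ next. The repair requires $G_3$ to cover $x$ and $y$. It covers nothing else, since any other element which it covered would be open and would hold an earlier bubble. So $(*)$ holds.

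If three elements pairwise cover common elements, then $(*)$ produces three distinct higher elements which do the same. This cannot continue forever, so no element has three covers (compare [P-S]).

Now open $T(x,y)$ instead of $w$ alone, and set $m:=|T(x,y)|$. Each of the $m$ labels rises to a maximal element of the tail and causes a collision at $x$ and $y$. So each of $G_3,\ldots,G_{m+2}$ must at some time cover both $x$ and $y$. Just before the tail is opened, these bubbles therefore lie above $x$ and $y$. Everything which they cover is open and holds an earlier bubble. Hence their $m$ locations lie in $N(x,y)$. ▯

A balanced poset satisfies $(*)$: if $w$ has covers $x$ and $y$, then $w\in T(x,y)$, and we may take a minimal element of $N(x,y)$.

**Proposition 11.2.** *Let $P$ be balanced. If no tail contains twins, then $P$ is d-complete. Otherwise D3 fails.*

Proof. Let $x$ and $y$ cover a common element, and suppose they are not twins lying in a tail. Consider any $d_m$- or $d_m^-$-interval whose incomparable elements are $x$ and $y$. We claim that $N:=N(x,y)$ is a chain $n_1\to n_2\to\cdots$, and that the interval's upper chain is an initial part of it.

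First, the lower chain lies in $T(x,y)$. For if one of its elements had a cover outside the interval, then $(*)$ applied to the highest such element would place that cover inside the interval. Hence $|N|\ge m-2$.

If $x$ and $y$ are twins, then the elements above them form a chain. Otherwise the first pair of covers met while ascending would have $x$ and $y$ in its tail. The claim follows in this case.

If they are not twins, they have a unique common cover $n_1$, and one of them has another cover $c_0\notin N$. Inductively, $(*)$ gives an element $c_i\notin N$ which covers $n_i$ and $c_{i-1}$. So $n_i$ has at most one cover in $N$. Its other cover lies above $c_0$, and hence is outside the interval. The claim follows here too.

If no tail contains twins, then the claim gives D1 and D2. Axiom D3 holds because the bottoms of overlapping intervals would be twins in a tail. Otherwise choose a tail $T(x,y)$ containing twins, with $\langle x,y\rangle$ as small as possible. Then $N(x,y)$ is a chain at least as large as this tail. The first branching of the tail gives overlapping intervals. ▯

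*Proof of Theorem 4.4.* It remains to show that a balanced poset $P$ is simultaneous. Consider a full class of twins, with set of covers $U$. By the induction used for D3 in Section 9, the ideal generated by the class is joined to the rest of $P$ only by the edges from the twins to $U$.

Let $x,y$ be a crucial pair, and let $M$ be the ideal generated by its class. Choose an element which is maximal among those below two members of the class. By $(*)$, some element covers exactly its two covers. That element is outside $M$, so it covers the whole class. Hence the class is $\{x,y\}$.

Place $G_3,G_4,\ldots$ on $N(x,y)$ before using any other elements. Only labels from $M$ can move these bubbles. The earliest of them still in the neck always covers both $x$ and $y$. So they enter $M$ just as they would from a chain. We may therefore replace $P-M$ by a chain of $|N(x,y)|$ elements above $x$ and $y$. No tail changes and no neck shrinks, so the new poset is balanced.

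If there is another class of twins, replace the ideal $M'$ which it generates by a chain of the same size, attached to the same covers. For pairs outside $M'$, no neck changes and no tail grows. An incomparable pair with one element in the new chain has no common lower bound. So the poset remains balanced.

As in Section 5, this replacement does not alter the motion outside $M'$. If one tester enters $M'$, then the other is incomparable to it and so is not above $M'$. No further collision can then occur. Hence the replacement does not affect the collisions or their repairs.

After finitely many replacements, the only twins are $x$ and $y$, and they lie beneath a chain. The poset is then d-complete by Proposition 11.2. By (P1), all of the collisions are repaired. ▯
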